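\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lm}{\Lambda}
\newcommand{\lm}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\es}{\emptyset}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\osc}{{\rm osc}}

\begin{document}
\title{The exact order of the stochastic Taylor-like expansion\\ in rough path theory}
\author{Claude}
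\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the solution of $dY=\sigma(\ve,Y)\ve\,dX+b(\ve,Y)\,d\Lm$ can be expanded in $\ve$. Here $X$ and $\Lm$ have arbitrary roughness $p$ and $q$, and $\sigma$ and $b$ are of class $\Lip^\gamma$ and $\Lip^\beta$ near the unperturbed solution. The order is $\min\{\gamma+1-q(1-1/p),\ \beta+1-q\}$, with a logarithmic correction at integers. Two-dimensional examples show that the exponent and the logarithm are optimal for all admissible parameters. As an application we obtain the endpoint regularity of rough flows.
\end{abstract}

\section{Introduction and the main result}

Let $\cV,\hat\cV,\cW$ be real Banach spaces. Suppose that $X$ is a signal of roughness $p$ in $\cV$ and that $\Lm$ is a signal of roughness $q$ in $\hat\cV$. This paper is about the $\cW$-valued rough differential equation
\begin{equation}\label{rde}
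dY^{(\ve)}_t=\sigma(\ve,Y^{(\ve)}_t)\,\ve\,dX_t+b(\ve,Y^{(\ve)}_t)\,d\Lm_t,
\qquad Y^{(\ve)}_0=y_0+\ve v,
\end{equation}
with $|v|\le1$, and about its expansion
\begin{equation}\label{exp}
Y^{(\ve)}=Y^0+\ve Y^1+\cdots+\ve^nY^n+Q^{(\ve)}\qquad(\ve\searrow0).
\end{equation}

For stochastic differential equations such expansions go back to Azencott \cite{az}. Aida \cite{aida} and Inahama and Kawabi \cite{ik} brought them into rough path theory, where they are the deterministic part of the Laplace method. Inahama \cite[Section 4]{ina} proved (\ref{exp}) for $C_b^\infty$ coefficients, a geometric $p$-rough path $X$, and a path $\Lm$ of finite $q$-variation with $q<2$ and $1/p+1/q>1$. Let $\xi$ be the homogeneous norm of $X$ and put $\delta=\ve(1+\xi)$. His theorems say that $Y^k=O((1+\xi)^k)$, and that $Q^{(\ve)}=O(\delta^{n+1})$ while $\ve\xi$ stays bounded, at all levels of the rough path. Estimates of this type were later obtained for moments \cite{in} and in regularity structures \cite{fgp,fk}.

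For coefficients of finite smoothness, the best results known to us come from differentiability of the It\^o map. See Li and Lyons \cite{ll} for $p<2$, and Friz and Victoir \cite[Chapter 11]{fv} for initial points and Young directions. For $p<3$, Bailleul \cite{bai} derived (\ref{exp}) from the implicit function theorem and noted that jointly rough perturbations can be treated in this way. Coutin and Lejay \cite{cl} refined the method to H\"older regularity. For $\Lip^\gamma$ coefficients, all these results give an order of at most $\gamma+1-p$.

We find the exact order. Let $p,q\ge1$ and $r=p\vee q$. Let $\sigma\in\Lip^\gamma$ and $b\in\Lip^\beta$, where
\begin{equation}\label{adm}
\gamma>r(1-1/p),\qquad \beta>r(1-1/q),\qquad \beta>q .
\end{equation}
The first two conditions give a meaning to the integrals in (\ref{rde}), and the third makes $Y^0$ unique. In the setting of \cite{ina} they reduce to $\gamma>p-1$ and $\beta>q$. Set
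\begin{equation}\label{kappa}
\kappa_1=\gamma+1-q\Bigl(1-\frac1p\Bigr),\qquad \kappa_2=\beta+1-q,\qquad \kappa=\kappa_1\wedge\kappa_2>1,
\end{equation}
and let $n$ be the largest integer smaller than $\kappa$. Put $\ell(\delta)=1+\log^+(1/\delta)$ if $\kappa$ is an integer and either $\kappa=\kappa_1$, $p>1$ or $\kappa=\kappa_2$, $q>1$. In all other cases put $\ell=1$.

The main result (Theorems \ref{thm.ord}, \ref{thm.rem} and \ref{thm.opt}) is that every solution satisfies (\ref{exp}) with
\[
Y^k=O\bigl((1+\xi)^k\bigr),\qquad Q^{(\ve)}=O\bigl(\delta^{\kappa}\ell(\delta)\bigr)
\]
at all levels of the rough path, and that the last bound cannot be improved. In particular, an expansion with remainder $o(\ve^N)$ holds for all data if and only if $N<\kappa$. This goes beyond the earlier work in four respects.
\begin{enumerate}
\item The order is optimal, and the endpoint is reached. For $\sigma=b$ it is $\gamma+1-q$, whatever $p$ is. In the setting of \cite{ina} this is a gain of $p-q$ derivatives over the differentiability results.
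\item All $p,q\ge1$ are allowed. The base point $\Lm$ may be rough, and even rougher than $X$.
\item The perturbed equation need not have a unique solution.
\item Bounds on the coefficients are needed only near $Y^0$. If they hold globally, $\ve\xi$ need not be bounded.
\end{enumerate}

The exponent comes from one time scale. Over a time $\ve^q$ the path $Y^0$ moves by $\ve$, which is the size of the perturbation. On such an interval the Taylor remainder of $\sigma$ is about $\ve^\gamma$ and the increment of $\ve X$ is about $\ve^{1+q/p}$. Summing over $\ve^{-q}$ intervals gives $\ve^{\kappa_1}$, and the same count for $b$ gives $\ve^{\kappa_2}$. The work lies in showing that the longer and the shorter scales contribute no more.

Section 2 sets up rough paths and controlled paths. Section 3 treats differential equations and proves the key estimate, Proposition \ref{prop.key}. The expansion is proved in Section 4 and its optimality in Section 5. Section 6 contains two applications.

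\begin{remark}
Condition (\ref{adm}) is a natural limit. For exponents in $(1,2)\cup(2,3)$, Davie \cite{dav} showed that existence can fail if $\gamma=p-1$ and that uniqueness can fail if $\beta<q$. Under (\ref{adm}) alone we prove existence of $Y^{(\ve)}$ only in finite dimensions. In a Banach space the estimates apply to every solution that exists, for instance to the one given by Lyons' theorem \cite{ly}.
\end{remark}

\section{The space of $(p,q)$-rough paths}

The framework of this section combines Gubinelli's controlled paths \cite{gub}, in the graded form of Hairer \cite{hai}, with Gyurk\'o's inhomogeneous rough paths \cite{gy}. For a single roughness, composition and lifts of controlled paths are treated in \cite{bg,cdlf}. We give proofs because we need estimates that are uniform in the time scale.

\subsection{Definition}

Write $(p_1,\gamma_1,\cV_1)=(p,\gamma,\cV)$ and $(p_2,\gamma_2,\cV_2)=(q,\beta,\hat\cV)$. A word $w=w_1\cdots w_k$ in the letters $1,2$ has \emph{degree} $|w|=\sum_j1/p_{w_j}$. Let $\#w$ be its number of letters $1$, and let $\cV_w=\cV_{w_1}\otimes\cdots\otimes\cV_{w_k}$ carry the projective norm.

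A \emph{$(p,q)$-rough path} $Z=(X,\Lm)$ is a family of continuous maps $(s,t)\mapsto Z^w_{s,t}\in\cV_w$, for $0\le s\le t\le1$ and $|w|\le1$, with $Z^\es=1$ and the following properties.
\begin{itemize}
\item Chen's identity: $Z^w_{s,t}=\sum_{w=w'w''}Z^{w'}_{s,u}\otimes Z^{w''}_{u,t}$ for $s\le u\le t$.
\item The shuffle identity: $Z^{w'}_{s,t}\otimes Z^{w''}_{s,t}$ is the sum of $Z^w_{s,t}$ over the shuffles $w$ of $w'$ and $w''$, with the tensor factors put back in the order $w'w''$.
\item For some control function $\omega$ and some $\xi\ge0$,
\begin{equation}\label{ctrl}
|Z^w_{s,t}|\le\xi^{\#w}\omega(s,t)^{|w|}.
\end{equation}
\end{itemize}
By the extension theorem \cite[Theorem 1.1]{gy}, $Z$ extends uniquely to all words so that Chen's identity holds and (\ref{ctrl}) holds up to constants $C_w$. The shuffle identity persists. Indeed, by induction on the length, the difference of its two sides is additive and is $O(\omega^{|w'|+|w''|})$, so it vanishes when $|w'|+|w''|>1$.

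In the setting of \cite{ina}, the only words of degree at most $1$ are the word $2$ and words made of $1$'s. So $(X,\Lm)$ is automatically a $(p,q)$-rough path. We may then take $\xi=\sum_{j\le p}\|X^j\|_{p/j\text{-var}}^{1/j}$, with $\omega(0,1)\le\|\Lm\|_{q\text{-var}}^q+p$.

Until the end of Section 3 we assume the normalization
\begin{equation}\label{norm}
|Z^w_{s,t}|\le(t-s)^{|w|}\qquad(|w|\le1).
\end{equation}

Let $O$ be an open set. We write $f\in\Lip^\gamma(O)$, with norm at most $M$, if $f$ has Fr\'echet derivatives of all orders $j<\gamma$ and
\[
|D^jf(y)|\le M,\qquad |D^j(f-T_yf)(y')|\le M|y'-y|^{\gamma-j}\qquad(j<\gamma,\ y,y'\in O).
\]
Here $T_yf$ is the Taylor polynomial at $y$ with all terms of order less than $\gamma$.

\subsection{Jets and controlled paths}

An $F$-valued \emph{jet} is a finite family $P=(P^w)$ with $P^w\in L(\cV_w,F)$. Elements of $F$ are regarded as constant jets, and $\tilde P=P-P^\es$. Let $\pi_\theta P$ be the part of $P$ with $|w|<\theta$, and put $|P|_\lm=\sum_w|P^w|\lm^{|w|}$. For $\lm\le h$,
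\begin{equation}\label{scale}
|P|_\lm\le(\lm/h)^\theta|P|_h\ \text{ if }\pi_\theta P=0,\qquad
|P|_h\le(h/\lm)^\theta|P|_\lm\ \text{ if }\pi_\theta P=P .
\end{equation}
All words that occur below have length bounded in terms of $p,q,\gamma,\beta$. Constants $C$ may always depend on these four numbers.

A bounded multilinear map $A$ acts on jets by the shuffle product. The coefficient of $A\la P_1,\dots,P_k\ra$ at $w$ is the sum of $A\la P_1^{u_1},\dots,P_k^{u_k}\ra$ over all ways of distributing the positions of $w$ among subwords $u_1,\dots,u_k$. Thus $|A\la P_1,\dots,P_k\ra|_\lm\le C|A|\prod_j|P_j|_\lm$. Polynomial maps act on jets in this way, and algebraic identities between them remain true. For $f\in\Lip^\gamma$ we put
\[
\hat f(P)=(T_{P^\es}f)(P)=\sum_{j<\gamma}\frac1{j!}D^jf(P^\es)\la\tilde P^{\otimes j}\ra .
\]
This is linear in $f$, and equals $f(P)$ if $f$ is a polynomial of degree less than $\gamma$.

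Define $(\Gamma_{s,t}P)^w=\sum_uP^{uw}\la Z^u_{s,t}\otimes\cdot\,\ra$. Chen's identity gives $\Gamma_{u,t}\Gamma_{s,u}=\Gamma_{s,t}$. The shuffle identity says that $\Gamma_{s,t}$ commutes with products. Moreover $|\Gamma_{s,t}P|_\lm\le C|P|_\lm$ for $\lm\ge t-s$. For an $L(\cV_i,F)$-valued jet $P$, let $J_iP$ be the $F$-valued jet with $(J_iP)^{wi}=P^w$ and no other coefficients. Then
\begin{equation}\label{J}
|J_iP|_\lm=\lm^{1/p_i}|P|_\lm,\qquad \Gamma_{s,t}J_iP=J_i\Gamma_{s,t}P+(\Gamma_{s,t}J_iP)^\es .
\end{equation}

Let $I$ be an interval and $|I|\le h\le1$. The space $\cD^\theta$ of \emph{controlled paths} on $I$ consists of the jet-valued paths $P=\pi_\theta P$ for which
\[
\|P\|_{\theta,h}=\sup_{t\in I}|P_t|_h+h^\theta[P]_\theta<\infty,\qquad\text{where}\quad
[P]_\theta=\sup_{s<t}\frac{|P_t-\Gamma_{s,t}P_s|_{t-s}}{(t-s)^\theta}.
\]
We write $\|P\|_\theta=\|P\|_{\theta,1}$ and $P^\es_{s,t}=P^\es_t-P^\es_s$. For any two jets $P_s,P_t$ and $\lm=t-s\le h$,
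\begin{equation}\label{trunc}
|\pi_\theta P_t-\Gamma_{s,t}\pi_\theta P_s|_\lm\le|\pi_\theta(P_t-\Gamma_{s,t}P_s)|_\lm+C(\lm/h)^\theta|P_s|_h ,
\end{equation}
because the two differences differ by $\pi_\theta\Gamma_{s,t}(P_s-\pi_\theta P_s)$. It follows that
\begin{equation}\label{prod}
\|\pi_\theta A\la P_1,\dots,P_k\ra\|_{\theta,h}\le C|A|\prod_j\|P_j\|_{\theta_j',h}\qquad\text{if all }\theta'_j\ge\theta .
\end{equation}

We now fix some exponents. Put
\[
\theta_i=1-1/p_i,\qquad a_i=\gamma_i-q\theta_i,\qquad m_i=\lceil a_i\rceil .
\]
Thus $\kappa_1=a_1+1$ and $\kappa_2=a_2$, and (\ref{adm}) says that $\theta_i<\gamma_i/r$ and $a_2>1$. Choose $\tau<1$ so close to $1$ that no degree lies in $[\tau,1)$ and that $\theta_i<\tau\wedge\alpha\gamma_i$, where $\alpha=\tau\wedge(1/r)$. Then $\|P\|_\tau\le\|P\|_1$. Next choose $\eta>0$ so small that, for $i=1,2$:
\begin{itemize}
\item $\theta_i+\eta\le\tau\wedge\alpha\gamma_i$, and $\eta<\theta_i$ if $p_i>1$;
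\item no degree other than possibly $\theta_i$ lies in $[\theta_i-\eta,\theta_i+\eta]$;
\item $a_i-q\eta\ge m_i-1$, and $a_i+q\eta\le m_i$ if $a_i\notin\N$.
\end{itemize}

\subsection{Preliminary lemmas}

For $P\in\cD^1$, let $\osc(h)$ be the supremum of $\|P-P_s^\es\|_{1,h}$ over all subintervals $[s,t]$ of length at most $h$.

\begin{lem}\label{lem.osc}
{\rm (1)} $\osc(h)\le Ch^{1/r}\|P\|_1$. If $P$ involves only the letter $2$, then $r$ can be replaced by $q$.

{\rm (2)} There is a constant $K_0$ such that $\osc(h')\le K_0(h'/h)\osc(h)$ for $h\le h'\le1$.

{\rm (3)} The norm $\|P\|_1$ on the union of two adjacent intervals is at most $C$ times the sum of the two norms.
\end{lem}

\begin{proof}
Part (1) follows from (\ref{scale}), since nonempty words have degree at least $1/r$, or at least $1/q$ in the second case. For (2), let $\lm=t-s\ge h$. Then $|P^\es_{s,t}|$, $|\tilde P_s|_\lm$ and $|\tilde P_t|_\lm$ are at most $2(\lm/h)\osc(h)$. Hence $|P_t-\Gamma_{s,t}P_s|_\lm\le C(\lm/h)\osc(h)$, and for $\lm\le h$ this holds by definition. The supremum part of the norm is bounded in the same way. For (3), apply (\ref{scale}) to $P_t-\Gamma_{s,t}P_s=(P_t-\Gamma_{u,t}P_u)+\Gamma_{u,t}(P_u-\Gamma_{s,u}P_s)$.
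\end{proof}

\begin{lem}\label{lem.comp}
Let $0<\alpha'\le\theta'\le1$ and $\gamma'>0$. Let $P\in\cD^{\theta'}$ with $P^\es\in O$ and $\|P-c\|_{\theta',h}\le K$ for some constant jet $c$. Suppose that all nonempty words in $P$ have degree at least $\alpha'$. If $f\in\Lip^{\gamma'}(O)$ has norm at most $M$ and $0<\theta\le\theta'\wedge\alpha'\gamma'$, then $\|\pi_\theta\hat f(P)\|_{\theta,h}\le C_KM$.
\end{lem}

\begin{proof}
Clearly $|\hat f(P_t)|_h\le CM$. Fix $s<t$, and put $\lm=t-s$ and $x=\lm/h$. Let $T=T_{P_s^\es}f$ and $e=f-T$. Then
\[
\hat f(P_t)-\Gamma_{s,t}\hat f(P_s)=\bigl(T(P_t)-T(\Gamma_{s,t}P_s)\bigr)+\hat e(P_t).
\]
The first term has $|\cdot|_\lm$-norm at most $CMx^{\theta'}$. Both $|P^\es_{s,t}|$ and $|\tilde P_t|_\lm$ are at most $Cx^{\alpha'}$. Hence $|D^je(P_t^\es)|\le CMx^{\alpha'(\gamma'-j)}$, and $|\hat e(P_t)|_\lm\le CMx^{\alpha'\gamma'}$. Now use (\ref{trunc}).
\end{proof}

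Recall the sewing lemma \cite{gub}. If $|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}|\le K(t-s)^\vartheta$ with $\vartheta>1$, then the Riemann sums of $\Xi$ converge to the increments of a path ${\cal J}$, and $|{\cal J}_{s,t}-\Xi_{s,t}|\le C_\vartheta K(t-s)^\vartheta$.

Let $P\in\cD^\theta$ be $L(\cV_i,F)$-valued, and put $\Xi_{s,t}=(\Gamma_{s,t}J_iP_s)^\es$. By (\ref{J}) and (\ref{scale}),
\begin{equation}\label{defect}
|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}|=\bigl|(\Gamma_{u,t}J_i(\Gamma_{s,u}P_s-P_u))^\es\bigr|\le C[P]_\theta(t-s)^{1+\theta-\theta_i}.
\end{equation}
For $\theta=\theta_i+\eta$ the sewing lemma gives a path ${\cal J}$, which we start from $0$. We define
\[
\int P\,dZ^i={\cal J}+\pi_1J_iP={\cal J}+J_i\pi_{\theta_i}P .
\]
An integrand with further words is first truncated by $\pi_{\theta_i+\eta}$. The second part of the next lemma is a two-scale sewing estimate. A logarithm at the critical exponent also appears in the sewing lemma of Broux and Zambotti \cite{bz}.

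\begin{lem}\label{lem.int}
Let $P\in\cD^{\theta_i+\eta}$ and $P^-=\pi_{\theta_i}P$.

{\rm (1)} $\|\int P\,dZ^i\|_{1,h}\le Ch^{1/p_i}\|P\|_{\theta_i+\eta,h}$.

{\rm (2)} Suppose that, for some $A>0$ and $h_*\in(0,1]$,
\[
\sup_t|P_t|_1\le A,\qquad [P]_{\theta_i+\eta}\le Ah_*^{-\eta},\qquad [P^-]_{\theta_i}\le A .
\]
Then $\|\int P\,dZ^i\|_1\le CA(1+\log(1/h_*))$. If in addition $[P^-]_{\theta_i-\eta}\le Ah_*^\eta$, the logarithm can be omitted.
\end{lem}

\begin{proof}
Put $\lm=t-s$. For the path $G={\cal J}+J_iP$ we have
\[
G_t-\Gamma_{s,t}G_s=({\cal J}_{s,t}-\Xi_{s,t})+J_i(P_t-\Gamma_{s,t}P_s).
\]
Its $|\cdot|_\lm$-norm is at most $C[P]_{\theta_i+\eta}\lm^{1+\eta}$. Together with (\ref{trunc}) this proves (1).

For (2), let $\Xi^-$ be defined from $P^-$ in the same way as $\Xi$ from $P$. Since $|J_i(P^-_t-\Gamma_{s,t}P^-_s)|_\lm\le A\lm$, it remains to estimate ${\cal J}_{s,t}-\Xi^-_{s,t}$. Let $S_k$ and $S_k^-$ be the Riemann sums of $\Xi$ and $\Xi^-$ over $[s,t]$ with mesh $\lm_k=2^{-k}\lm$. Let $k_0$ be the first $k\ge0$ with $\lm_k\le h_*$. Then
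\[
{\cal J}_{s,t}-\Xi^-_{s,t}=\sum_{k\ge k_0}(S_{k+1}-S_k)+(S_{k_0}-S^-_{k_0})+\sum_{k<k_0}(S^-_{k+1}-S^-_k).
\]
By (\ref{defect}), the terms of the first sum are at most $CA\lm(\lm_k/h_*)^\eta$, so this sum is at most $CA\lm$. The jet $P-P^-$ contains only words of degree $\theta_i$, so the middle term is at most $2^{k_0}A\lm_{k_0}=A\lm$. The last sum has at most $1+\log_2(1/h_*)$ terms, each bounded by $CA\lm$. Under the additional hypothesis they are bounded by $CA\lm(h_*/\lm_k)^\eta$, and the sum is at most $CA\lm$.
\end{proof}

Finally we lift elements of $\cD^1$ to rough paths.

\begin{lem}\label{lem.lift}
Paths $P_1,\dots,P_j\in\cD^1$ have canonical iterated integrals ${\cal I}^j[P_1,\dots,P_j]_{s,t}$. They are multilinear, and
\[
|{\cal I}^j[P_1,\dots,P_j]_{s,t}|\le C_j(t-s)^{j/r}\prod_l\|P_l\|_1 .
\]
If $Z$ lies above a path of finite $q'$-variation with $q'<2$, they are the iterated Young integrals of $P_1^\es,\dots,P_j^\es$.
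\end{lem}

\begin{proof}
For a jet $P'$ define $\partial_iP'$ by $\tilde P'=\sum_iJ_i\partial_iP'$, and put $H(P,P')=\sum_iJ_i(P\otimes\partial_iP')$. Then $|H(P,P')|_\lm\le C|P|_\lm|\tilde P'|_\lm$. By (\ref{J}), $\Gamma H(P,P')-H(\Gamma P,\Gamma P')$ is a constant jet.

Let $\|P\|_{1,h}=\|P'\|_{1,h}=1$ and $x=(t-s)/h$. Put
\[
\Xi_{s,t}=P_s^\es\otimes P'^\es_{s,t}+(\Gamma_{s,t}H(\tilde P_s,P'_s))^\es .
\]
Then $\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}$ equals
\[
-P^\es_{s,u}\otimes P'^\es_{u,t}+\bigl(\Gamma_{u,t}\bigl[H(\Gamma_{s,u}\tilde P_s,\Gamma_{s,u}P'_s)-H(\tilde P_u,P'_u)\bigr]\bigr)^\es .
\]
In the norm $|\cdot|_{t-s}$ we have $\Gamma_{s,u}\tilde P_s=\tilde P_u+P^\es_{s,u}+O(x)$ and $\Gamma_{s,u}P'_s=P'_u+O(x)$. So the bracket is $P^\es_{s,u}\otimes\tilde P'_u+O(x^{1+1/r})$, and the whole expression is $O(x^{1+1/r})$. Let ${\cal J}$ be the path given by the sewing lemma, and put $\int P\otimes dP'={\cal J}+\pi_1H(P,P')$. Since ${\cal J}_{s,t}=(\Gamma_{s,t}H(P_s,P'_s))^\es+O(x)$, (\ref{trunc}) gives $\|\int P\otimes dP'\|_{1,h}\le C$.

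On $[s,t]$, start from $P_1-(P_1)_s^\es$ and integrate successively against $P_2,\dots,P_j$. The empty-word coefficient at time $t$ is ${\cal I}^j$. The integrals ignore constants added to the integrator, so the bound follows from Lemma \ref{lem.osc}(1) with $h=t-s$. In the Young case the second term of $\Xi$ involves only words of length at least two, and it disappears from the Riemann sums.
\end{proof}

\section{Differential equations with coefficients of low regularity}

\subsection{Solutions and an a priori bound}

Let $f_i\in\Lip^{\gamma_i}(O)$ be $L(\cV_i,\cW)$-valued, with norms at most $M$. For $\delta\ge0$ consider
\begin{equation}\label{nf}
dY=\delta f_1(Y)\,dZ^1+f_2(Y)\,dZ^2 .
\end{equation}
Write $g_1=\delta f_1$ and $g_2=f_2$. The relation
\begin{equation}\label{euler}
\Phi_\delta(y)=y+\sum_iJ_i\pi_{\theta_i+\eta}\,\hat g_i(\Phi_\delta(y))
\end{equation}
defines a jet $\Phi_\delta(y)$ by induction on the length of words. By the Leibniz rule, its coefficients are the usual Euler coefficients $g_{w_1}\cdots g_{w_k}{\rm Id}(y)$ for $|w|\le1$. Following Davie \cite{dav}, we call $Y:[0,t_0]\to O$ a \emph{solution} if
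\begin{equation}\label{davie}
Y_t=(\Gamma_{s,t}\Phi_\delta(Y_s))^\es+O((t-s)^\vartheta)\qquad\text{for some }\vartheta>1 .
\end{equation}
Without the normalization (\ref{norm}), $t-s$ is replaced by $\omega(s,t)$. Solutions in the sense of Lyons have this property; see \cite{dav} and \cite[Chapter 10]{fv}.

\begin{lem}\label{lem.sol}
If $Y$ is a solution, then $\bY=\pi_1\Phi_\delta(Y)$ lies in $\cD^1$ and
\begin{equation}\label{fix}
\bY=Y_0+\sum_i\int\hat g_i(\bY)\,dZ^i .
\end{equation}
Conversely, if $\bY\in\cD^1$ satisfies (\ref{fix}), then $\bY^\es$ is a solution. Every solution satisfies $\|\bY-Y_0\|_1\le C_M(1+\delta)^p$.
\end{lem}

\begin{proof}
By (\ref{davie}), $\pi_\theta\bY\in\cD^\theta$ for $\theta=1/r$. Suppose that this holds for some $\theta\in[1/r,1]$, and put $\bar\theta=(\theta+1/r)\wedge1$. The number $\bar\theta-1/p_i$ is at most $\theta\wedge(\gamma_i/r)$. When it is positive, Lemma \ref{lem.comp} shows that $\hat g_i(\bY)$ is controlled to this order. By (\ref{euler}) and (\ref{J}), the nonempty words of $\pi_{\bar\theta}\bY$ satisfy the bounds required in $\cD^{\bar\theta}$. The empty word does so by (\ref{davie}). Hence $\bY\in\cD^1$ after finitely many steps, and (\ref{fix}) follows from (\ref{euler}), (\ref{davie}) and the sewing lemma.

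Conversely, (\ref{fix}) forces $\bY_t=\pi_1\Phi_\delta(\bY^\es_t)$ by induction on the length of words. The sewing bound then gives (\ref{davie}).

If $\osc(h)\le2K_0$ for the path $\bY$, then Lemmas \ref{lem.comp} and \ref{lem.int}(1) give $\osc(h)\le C_M(\delta h^{1/p}+h^{1/q})$. This is at most $1$ for $h\le h_0=c_M(1+\delta)^{-p}$. By Lemma \ref{lem.osc}(2), $\osc(h)\le1$ therefore implies $\osc(2h)\le1$ as long as $2h\le h_0$. Since $\osc(h)\to0$ as $h\to0$, we get $\osc(h_0)\le1$. Hence $\osc(1)\le K_0/h_0$.
\end{proof}

\subsection{Linear equations}

\begin{lem}\label{lem.lin}
Let $A\in\cD^{\theta_2+\eta}$ be $L(\cW,L(\cV_2,\cW))$-valued on $[0,t_0]$, with norm at most $K$. Put $\cL P=\int A\la P\ra\,dZ^2$. Then $1-\cL$ is invertible on $\cD^1$, and the norm of the inverse is at most $C_K$.
\end{lem}

\begin{proof}
By (\ref{prod}) and Lemma \ref{lem.int}(1), $\|\cL P\|_1\le C\|P\|_\tau$ on every subinterval $[u,u']$. If the jet $P_u$ vanishes, then so does $(\cL P)_u$, and $\|P\|_\tau\le C(u'-u)^{1-\tau}\|P\|_1$. So $\cL$ has norm at most $1/2$ on such paths when $u'-u\le h_1$, where $h_1$ depends only on $K$.

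At time $0$ the operator $\cL$ lengthens words, so $(\cL^NG)_0=0$ for $N\ge q$. Since $G=(1-\cL)\sum_{k<N}\cL^kG+\cL^NG$, it suffices to solve $(1-\cL)P=G$ when $G_0=0$.

Suppose that $G$ vanishes on $[0,u]$, and put $u'=(u+h_1)\wedge t_0$. Solve the equation on $[u,u']$ by the Neumann series. Extend the solution $P'$ by $0$ to the left and by $\Gamma_{u',t}P'_{u'}$ to the right. By Lemma \ref{lem.osc}(3), $\|P'\|_1\le C\|G\|_1$. Moreover $G-(1-\cL)P'$ vanishes on $[0,u']$. After $\lceil1/h_1\rceil$ such steps we have a solution with the required bound. If $P=\cL P$, then $P_0=0$, and $P$ vanishes on each of these intervals in turn.
\end{proof}

\begin{remark}\label{rem.stab}
The Riemann sums and Neumann series above converge at rates that depend only on the norms. Consequently, as long as the norms stay bounded, products, compositions, integrals, ${\cal I}^j$ and $(1-\cL)^{-1}$ are continuous under uniform convergence of the jets and of $Z$.
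\end{remark}

\subsection{Estimate of an integrated Taylor remainder}

The next proposition is a sharp substitute for the ``Omega lemma'' of \cite{cl}. It uses the fact that the base path is driven by $\Lm$ alone. Put $\ell_i(\rho)=1+\log^+(1/\rho)$ if $a_i\in\N$ and $p_i>1$, and $\ell_i=1$ otherwise.

\begin{prop}\label{prop.key}
Let $P\in\cD^1$ involve only the letter $2$, with $\|P-P_0^\es\|_1\le K$. Let $U\in\cD^\tau$ with $\|U\|_\tau\le\rho\le1$. Suppose that $P^\es$ and $P^\es+U^\es$ take values in $O$. For $f=f_i$ put
\[
\cR[f]=\hat f(P+U)-\sum_{k<m_i}\frac1{k!}\widehat{D^kf}(P)\la U^{\otimes k}\ra ,
\]
where $D^kf$ is regarded as an element of $\Lip^{\gamma_i-k}$. Then
\[
\Bigl\|\int\cR[f]\,dZ^i\Bigr\|_1\le C_{K,M}\,\rho^{a_i}\ell_i(\rho).
\]
\end{prop}

\begin{proof}
Write $m=m_i$. We claim that, for every word $w$,
\begin{equation}\label{k1}
|\cR[f]_t^w|\le C(\rho^m+\rho^{\gamma_i-q|w|}).
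\end{equation}
We also claim that, if $0<\theta\le\tau\wedge\alpha\gamma_i$ and $a:=\gamma_i-q\theta$ lies in $[m-1,m]$, then
\begin{equation}\label{k2}
[\pi_\theta\cR[f]]_\theta\le C\rho^a .
\end{equation}
By the choice of $\eta$, (\ref{k2}) applies to $\theta=\theta_i+\eta$. If $p_i>1$ it applies to $\theta_i$, and if moreover $a_i\notin\N$ it applies to $\theta_i-\eta$. If $p_i=1$, then $\pi_{\theta_i}\cR[f]=0$. So the proposition follows from Lemma \ref{lem.int}(2) with $A=C\rho^{a_i}$ and $h_*=\rho^q$.

Put $y_t=P_t^\es$, $T_t=T_{y_t}f$ and $e_t=f-T_t$. The map $\cR$ is linear. For a polynomial $\varphi$ of degree less than $\gamma_i$ and any point $y$, Taylor's formula gives
\begin{equation}\label{poly}
\cR[\varphi]=\sum_{k\ge m,\ j+k<\gamma_i}\frac1{j!\,k!}D^{j+k}\varphi(y)\la(P-y)^{\otimes j},U^{\otimes k}\ra .
\end{equation}
The derivatives of $e_t$ of order less than $\gamma_i$ vanish at $y_t$. Hence
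\[
\cR[e_t]_t=\sum_{j+k<\gamma_i}\frac1{j!\,k!}D^{j+k}e_t(y_t+U_t^\es)\la\tilde P_t^{\otimes j},\tilde U_t^{\otimes k}\ra .
\]
The term $(j,k)$ has coefficients of size $\rho^{\gamma_i-j-k}\rho^k$, and it contributes only to words with $q|w|\ge j$. So $|\cR[e_t]^w_t|\le C\rho^{\gamma_i-q|w|}$. With (\ref{poly}) for $\varphi=T_t$, this proves (\ref{k1}). It also shows that, for $\lm\ge\rho^q$,
\begin{equation}\label{large}
|\pi_\theta\cR[e_t]_t|_\lm\le C\rho^{\gamma_i}(\lm/\rho^q)^\theta=C\rho^a\lm^\theta .
\end{equation}

To prove (\ref{k2}), fix $s<t$ and put $\lm=t-s$. Let $\Delta[f]=\pi_\theta\cR[f]_t-\Gamma_{s,t}\pi_\theta\cR[f]_s$. By (\ref{poly}) with $y=y_s$ and by (\ref{prod}),
\[
|\Delta[T_s]|_\lm\le C\rho^m\lm^\theta\le C\rho^a\lm^\theta .
\]
It remains to bound $\Delta[e_s]$.

\emph{Case $\lm\ge\rho^q$.} We have $\cR[e_s]_t=\cR[e_t]_t+\cR[T_t-T_s]_t$. In view of (\ref{large}) at the times $s$ and $t$, only the last term needs an estimate. Since $|y_t-y_s|\le C\lm^{1/q}$,
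\[
|D^l(T_t-T_s)(y_t)|=|D^le_s(y_t)|\le C\lm^{(\gamma_i-l)/q}.
\]
Also $|\tilde P_t|_\lm\le C\lm^{1/q}$. So (\ref{poly}) with $y=y_t$ gives
\[
|\cR[T_t-T_s]_t|_\lm\le C\sum_{m\le k<\gamma_i}\lm^{\gamma_i/q}\Bigl(\frac\rho{\lm^{1/q}}\Bigr)^k
\le C\lm^{\gamma_i/q}\Bigl(\frac\rho{\lm^{1/q}}\Bigr)^a=C\rho^a\lm^\theta .
\]

\emph{Case $\lm<\rho^q$.} Put $h=\rho^q$. On $[s,t]$ set
\[
P'=(P-y_s)/\rho,\qquad U'=U/\rho,\qquad g(z)=\rho^{-\gamma_i}e_s(y_s+\rho z).
\]
By Lemma \ref{lem.osc}(1), $\|P'\|_{1,h}\le Ch^{1/q}/\rho=C$. Also $\|U'\|_{\tau,h}\le1$. On bounded subsets of its domain, $g$ has $\Lip^{\gamma_i}$-norm at most $C$. Moreover
\[
\rho^{-\gamma_i}\cR[e_s]=\hat g(P'+U')-\sum_{k<m}\frac1{k!}\widehat{D^kg}(P')\la U'^{\otimes k}\ra .
\]
Apply Lemma \ref{lem.comp} to $\hat g(P'+U')$ with $(\theta',\alpha')=(\tau,\alpha)$. Apply it to $\widehat{D^kg}(P')$ with $(\theta',\alpha')=(1,1/q)$; this is allowed because $k\le m-1\le a$ means $\theta\le(\gamma_i-k)/q$. With (\ref{prod}) we obtain $\|\pi_\theta\cR[e_s]\|_{\theta,h}\le C\rho^{\gamma_i}$. Hence $|\Delta[e_s]|_\lm\le C\rho^{\gamma_i}(\lm/h)^\theta=C\rho^a\lm^\theta$.
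\end{proof}

\section{A stochastic Taylor-like expansion}

\subsection{Estimates for the ordinary terms}

We return to (\ref{rde}). We assume (\ref{adm}) and the following, where $0<d\le\infty$.

\medskip\noindent
{\bf (A1)} $Z=(X,\Lm)$ is a $(p,q)$-rough path satisfying (\ref{ctrl}), with $\omega(0,1)\le R$.

\smallskip\noindent
{\bf (A2)} For $\ve=0$, equation (\ref{rde}) has a solution $Y^0$ on $[0,1]$. On
\[
O=\{(\ve,y):|\ve|<d,\ {\rm dist}(y,Y^0([0,1]))<d\},
\]
we have $\sigma\in\Lip^\gamma(O)$ and $b\in\Lip^\beta(O)$, with norms at most $M$.

\medskip\noindent
Constants in this section depend only on $p,q,\gamma,\beta,R,M,d$ and on the index shown. We put $\delta=\ve(1+\xi)$ and $\bar\omega(s,t)=\omega(0,t)-\omega(0,s)+t-s$.

We first reduce (\ref{rde}) to (\ref{nf}). Replace $X$ by $X/(1+\xi)$, and take $\bar\omega(0,t)/\bar\omega(0,1)$ as the new time. After dividing $Z^i$ by $(R+1)^{1/p_i}$ and multiplying the coefficients by the same factors, (\ref{norm}) holds. Next regard $\ve$ as a state variable with $d\ve=0$, and give $\R\oplus\cW$ the maximum norm. Then (\ref{rde}) becomes (\ref{nf}) with $f_1=(0,\sigma)$ and $f_2=(0,b)$. The initial value is $(0,y_0)+\delta\bar v$, where $\bar v=(1,v)/(1+\xi)$ and $|\bar v|\le1$.

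Let $\bY^0$ be the controlled path of the solution for $\delta=0$. It involves only the letter $2$, and Lemma \ref{lem.sol} bounds it. For $k<m_i$ put
\[
B_{i,k}(U_1,\dots,U_k)=\frac1{k!}\int\widehat{D^kf_i}(\bY^0)\la U_1,\dots,U_k\ra\,dZ^i .
\]
We have $\theta_i+\eta\le(\gamma_i-k)/q$. So Lemmas \ref{lem.comp} and \ref{lem.int}(1) show that $B_{i,k}$ is a bounded multilinear map from $(\cD^\tau)^k$ to $\cD^1$. Since $m_2\ge2$, the operator $\cL=B_{2,1}$ is defined, and Lemma \ref{lem.lin} applies to it. Put
\[
{\cal N}(\delta,U)=\delta\bar v+\delta\sum_{0\le k<m_1}B_{1,k}(U,\dots,U)+\sum_{2\le k<m_2}B_{2,k}(U,\dots,U).
\]
For $1\le k\le n$, define $V^k\in\cD^1$ recursively by
\begin{equation}\label{terms}
(1-\cL)V^k=\text{the coefficient of $\delta^k$ in }{\cal N}\Bigl(\delta,\sum_{1\le j<k}\delta^jV^j\Bigr).
\end{equation}
Let $Y^k$ be the $\cW$-component of $(1+\xi)^k(V^k)^\es$. Because $k<\kappa$, we have $k-1<m_1$ and $k<m_2$, so no term of the formal Taylor series is missing from (\ref{terms}). Thus the $Y^k$ solve the linear equations obtained by expanding (\ref{rde}) formally, as in \cite[Section 4.1]{ina}. By homogeneity they do not depend on the choice of $\xi$.

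\begin{thm}\label{thm.ord}
Assume (\ref{adm}), {\bf (A1)} and {\bf (A2)}. Then $Y^1,\dots,Y^n$ are well defined. Put $\nu(X)=1+\xi$, $\nu(\Lm)=1$ and $\nu(Y^k)=(1+\xi)^k$. For every $j\ge1$ and all $A_1,\dots,A_j\in\{X,\Lm,Y^0,\dots,Y^n\}$,
\begin{equation}\label{main}
|{\cal I}^j[A_1,\dots,A_j]_{s,t}|\le C_j\,\nu(A_1)\cdots\nu(A_j)\,\bar\omega(s,t)^{j/r}.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem.lin} and induction, (\ref{terms}) has a unique solution and $\|V^k\|_1\le C$. The normalized drivers are the elements $Z^i_{0,t}+\pi_1J_i{\rm Id}$ of $\cD^1$, and their norms are at most $C$. Apply Lemma \ref{lem.lift} and undo the normalization.
\end{proof}

\subsection{Estimates for the remainder term}

\begin{thm}\label{thm.rem}
Assume (\ref{adm}), {\bf (A1)} and {\bf (A2)}. There is $\delta_0>0$ with the following properties. Let $Y^{(\ve)}$ be any solution of (\ref{rde}) on an interval $[0,t_0]\subset[0,1]$, and define $Q^{(\ve)}$ by (\ref{exp}).

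{\rm (1)} If $\delta\le\delta_0$, then (\ref{main}) holds on $[0,t_0]$ with $Q^{(\ve)}$ added to the list and
\[
\nu(Q^{(\ve)})=\delta^\kappa\ell(\delta).
\]
In particular, the $r$-variation of $Q^{(\ve)}$ is at most $C\delta^\kappa\ell(\delta)$. Also $|Y^{(\ve)}-Y^0|\le C\delta\le d/2$.

{\rm (2)} If $d=\infty$, then (\ref{main}) holds for all $\delta>0$, with $\nu(Q^{(\ve)})=\delta^\kappa\ell(\delta)+\delta^{\kappa\vee p}$.

{\rm (3)} If $\cV,\hat\cV,\cW$ are finite dimensional and $\delta\le\delta_0$, then a solution exists on $[0,1]$.
\end{thm}

\begin{proof}
We use the normalized equation. Let $\bY$ be the controlled path of the solution, and put $U=\bY-\bY^0$. Subtracting the two equations (\ref{fix}) gives
\begin{equation}\label{Ueq}
(1-\cL)U={\cal N}(\delta,U)+\delta E_1(U)+E_2(U),
\end{equation}
where $E_i(U)=\int\cR[f_i]\,dZ^i$ with $P=\bY^0$. If $\|U\|_\tau\le\rho\le1$, Proposition \ref{prop.key} gives
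\begin{equation}\label{E}
\|E_i(U)\|_1\le C\rho^{a_i}\ell_i(\rho).
\end{equation}
Recall that $a_1>0$ and $a_2>1$. So there are $c>0$ and $C_1$ such that $(1-\cL)^{-1}$ maps the right hand side of (\ref{Ueq}) to a path of $\cD^1$-norm at most
\begin{equation}\label{boot}
C_1(\delta+\rho^{1+c}).
\end{equation}
Fix $\rho_0\le1$ with $C_1\rho_0^c\le1/2$.

We first show that $\|U\|_1\le C\delta$. Let $\phi(t)$ be the norm $\|U\|_\tau$ on $[0,t]$. It is continuous in $t$, because $U\in\cD^1$ and $\tau<1$. By (\ref{boot}), $\phi(t)\le\rho_0$ implies $\phi(t)\le2C_1\delta$.

Next, $\phi(0)\le C\delta$. Indeed, the coefficients of $\pi_1\Phi_\delta$ at words containing the letter $1$ carry a factor $\delta$. The other coefficients are polynomials in derivatives $D^jf_2$ with $j+1<q<\beta$, so they are Lipschitz functions of the initial point. If $\delta_0$ is small, $\phi$ therefore never reaches $\rho_0$. Hence $\|U\|_\tau\le2C_1\delta$, and $\|U\|_1\le C\delta$ by (\ref{boot}).

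Now put $S=\sum_{k=1}^n\delta^kV^k$. By (\ref{terms}), $(1-\cL)S={\cal N}(\delta,S)+O(\delta^{n+1})$ in $\cD^1$. Apart from $\delta\bar v$, each term of ${\cal N}$ has a factor $\delta$ or is at least quadratic in $U$. Since $U$ and $S$ are both $O(\delta)$,
\[
\|{\cal N}(\delta,U)-{\cal N}(\delta,S)\|_1\le C\delta\|U-S\|_1 .
\]
From (\ref{Ueq}), (\ref{E}) and Lemma \ref{lem.lin} we get
\[
\|U-S\|_1\le C\delta\|U-S\|_1+C\bigl(\delta^{n+1}+\delta^{\kappa_1}\ell_1(\delta)+\delta^{\kappa_2}\ell_2(\delta)\bigr).
\]
For small $\delta_0$ the first term on the right is absorbed. As $n+1\ge\kappa$, we conclude that
\begin{equation}\label{final}
\|U-S\|_1\le C\delta^\kappa\ell(\delta).
\end{equation}
The $\cW$-component of $(U-S)^\es$ is $Q^{(\ve)}$, so (1) follows from Lemma \ref{lem.lift}.

For $\delta\ge\delta_0$, Lemma \ref{lem.sol} gives $\|U-S\|_1\le C\delta^{p\vee n}$. This proves (2).

For (3), take $\delta_0$ with $2C_1\delta_0<\rho_0\wedge d$. The ball $\{U:\|U\|_1\le2C_1\delta\}$ is convex, and it is compact in the uniform topology by the Arzel\`a--Ascoli theorem. Apply $(1-\cL)^{-1}$ to the right hand side of (\ref{Ueq}). The resulting map sends the ball into itself by (\ref{boot}), and it is continuous by Remark \ref{rem.stab}. Schauder's theorem gives a fixed point $U$. By Lemma \ref{lem.sol}, $(\bY^0+U)^\es$ is a solution.
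\end{proof}

\begin{remark}
Smooth coefficients on $[0,1]\times\cW$ extend to $\R\times\cW$ by reflection, to any finite order. Taking $\gamma$ and $\beta$ large, we recover the estimates of \cite[Section 4]{ina} to every order. By Remark \ref{rem.stab}, the $Y^k$ and their iterated integrals converge uniformly when $Z$ and $Y^0$ do so under a common bound (\ref{ctrl}). We do not claim continuity in $r$-variation under (\ref{adm}) alone; for smooth coefficients it is proved in \cite{ina}.
\end{remark}

\section{Optimality of the order}

\subsection{Oscillating rough paths}

Fix $\bar p,q\ge1$ and put $k=q(1-1/\bar p)$. We construct $(\bar p,q)$-rough paths $(A,B)$ over $\R\oplus\R$. As in Davie's examples \cite{dav}, they make many small loops; here loops occur at all scales at once. For smooth $g$, the integral $\int_0^1g(B)\,dA$ is the limit of the Riemann sums of $\sum_lg^{(l)}(B_s)Z^{2^l1}_{s,t}$, taken over $l\le k$.

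Fix $\varphi\in C_c^\infty(\R)$ with integral $1$, and write $G_z(y)=\int G(y-zu)\varphi(u)\,du$. The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

\begin{lem}\label{lem.path}
{\rm (1)} There are $(A,B)$ and numbers $\delta_j>0$, with $0<c\le\delta_{j+1}/\delta_j\le1/4$, such that
\[
\int_0^1\cos(\pi B/\delta_j)\,dA\asymp\delta_j^{-k}\qquad(j\ge1).
\]

{\rm (2)} If $k$ is a positive integer, there are $(A,B)$ and a function $G$, with $G^{(k-1)}$ Lipschitz, such that $\int_0^1G_z(B)\,dA\asymp\log(1/z)$ as $z\searrow0$.
\end{lem}

\begin{proof}
If $\bar p=1$, take $A_t=t$, $B=0$ and $\delta_j=4^{-j}$. If $q=1<\bar p$, take $B_t=t$, $\delta_j=4^{-j}$ and $A_t=\sum_{j\ge1}\delta_j^{1/\bar p}\sin(\pi t/\delta_j)$. This path is $1/\bar p$-H\"older, and we lift it by $(A_{s,t})^l/l!$. By orthogonality the integral equals $(\pi/2)\delta_j^{-k}$. In these two cases $k$ is not a positive integer. From now on $\bar p,q>1$.

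\emph{The construction.} Fix an integer $N>\bar p\vee q$. Let ${\sf a}$ and ${\sf b}$ be the unit steps in the directions of $A$ and $B$. Put ${\sf c}_0={\sf a}$ and ${\sf c}_{l+1}={\sf c}_l{\sf b}{\sf c}_l^{-1}{\sf b}^{-1}$. The path ${\sf c}_N$ is a closed loop on which $0\le B\le N$. Being an $N$-fold commutator, it has trivial signature up to level $N$. By induction on $l$, the line integral of $g(B)\,dA$ along ${\sf c}_l$ is $(1-{\sf S}_1)^lg(0)$, where ${\sf S}_ug=g(\cdot+u)$.

Let $L$ be a large power of $2$. Let $\delta_j$ and $\zeta_j$ be the powers of $2$ with
\[
L^{-j/q}\le\delta_j<2L^{-j/q},\qquad L^{-j/\bar p}\le\zeta_j<2L^{-j/\bar p}.
\]
Put $m=2L^{1/q}$, so that $m/4\le\delta_{j-1}/\delta_j\le m$. For large $L$, the ratios $\delta_{j-1}/\delta_j$ and $\zeta_{j-1}/\zeta_j$ lie in $[4N,L/2]$. Let $K\ge1$ be the largest number of copies of ${\sf c}_N$ that fit into $L/2$ steps. Choose arbitrary signs $s_j(x)=\pm1$.

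A \emph{step of level $j$} is a linear piece of duration $L^{-j}$ with increment $0$, $(\pm\zeta_j,0)$ or $(0,\pm\delta_j)$. Let $z^0$ be the zero path. To obtain $z^j$, replace each step of $z^{j-1}$ by $L$ steps of level $j$, its children. If the old step starts at $B=x$, the children are:
\begin{itemize}
\item first $K$ copies of ${\sf c}_N$, scaled by $(s_j(x)\zeta_j,\delta_j)$;
\item then as many zero steps as are needed to make the total $L$;
\item finally the old step, cut into pieces of level $j$.
\end{itemize}

Up to level $N$, the signature over a step is not changed by later refinements. This defines $Z_{s,t}$ for $L$-adic $s$ and $t$. If $L^{-j-1}<t-s\le L^{-j}$, then $[s,t]$ is a union of at most $2L$ steps of each level $l\ge j$. So $Z_{s,t}$ is the signature of a polygon whose lengths in the two directions are $O((t-s)^{1/\bar p})$ and $O((t-s)^{1/q})$. Hence $Z$ extends by continuity to a $(\bar p,q)$-rough path.

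Each step is parallel to an axis. So the Riemann sum for $\int g(B)\,dA$ over the steps of level $j$ equals the line integral along $z^j$. Adding up the loops gives
\begin{equation}\label{loops}
\int_0^1g(B)\,dA=\sum_{j\ge1}w_j\int s_j(x)\nabla_jg(x)\,\mu_j(dx),\qquad \nabla_j=(1-{\sf S}_{\delta_j})^N .
\end{equation}
Here $w_j=KL^{j-1}\zeta_j\asymp\delta_j^{-k}$, and $\mu_j$ is the law of the starting value of $B$ on a uniformly chosen step of level $j-1$. The measure $\mu_j$ is carried by $\delta_{j-1}\Z$ and does not depend on the signs.

\emph{Proof of} (1). Take all signs positive and $g=\cos(\pi\cdot/\delta_j)$. By periodicity, $\nabla_lg=0$ for $l<j$. On $\delta_{j-1}\Z$ we have $\nabla_jg=2^N$. For $l>j$ we have $|\nabla_lg|\le(\pi\delta_l/\delta_j)^N$ and $w_l\le L^{l-j}w_j$. So these levels contribute at most $w_j(2\pi)^N\sum_{u\ge1}L^{u(1-N/q)}$, which is less than $w_j$ for large $L$.

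\emph{Proof of} (2). On a step of level $j$, the starting value of $B$ exceeds that of its parent by $c_j\delta_j$, where $c_j$ is an integer and $|c_j|\delta_j\le\delta_{j-1}$. Call the step \emph{far} if $c_j\notin\{0,\dots,N\}$. Each step has at most $m$ far children. Call a step of level $j$ \emph{good} if, for every $u\le j$, at most $u/2$ of its last $u$ ancestors (itself included) are far. The proportion of steps of a given level that are not good is at most $\sum_{u\ge1}2^u(m/L)^{u/2}$. Since $q>1$, this is at most $1/2$ for large $L$.

Let $\Sigma_j$ be the set of starting values of $B$ on good steps of level $j-1$. Then $\mu_j(\Sigma_j)\ge1/2$. The windows $[x,x+N\delta_j]$, $x\in\Sigma_j$, are disjoint. Let $W_j$ be their union.

Fix one window $W$ of $W_j$, and let $l=j+1+u$ with $u\ge0$. If the window of $x'\in\Sigma_l$ meets $W$, then $x'=x''+\sum_{j<i<l}c_i\delta_i$ with $x''\in\delta_j\Z$ and $|x'-x''|\le2\delta_j$. There are at most $N+6$ choices for $x''$. By goodness there are at most $2^u(N+1)^u(2m+1)^{u/2}$ choices for the $c_i$. Since $\delta_l\le(4/m)^{u+1}\delta_j$, summing over $u$ gives, for large $L$,
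\begin{equation}\label{sparse}
\Bigl|W\cap\bigcup_{l>j}W_l\Bigr|\le C_N\delta_j/m .
\end{equation}

As $1\le k<N$, there is a bounded nonzero function $\psi$ on $[0,N]$, the Peano kernel, with $(1-{\sf S}_1)^Ng(0)=\int g^{(k)}\psi$. If there is a last index $l$ with $y\in W_l$, and $y\in[x,x+N\delta_l]$ with $x\in\Sigma_l$, put $F(y)={\rm sgn}\,\psi((y-x)/\delta_l)$. Otherwise put $F(y)=0$. Choose $G$ with $G^{(k)}=F$. Then
\[
\nabla_jG(x)=\delta_j^k\int F(x+\delta_jy)\psi(y)\,dy .
\]
This is $O(\delta_j^k)$ for all $x$. By (\ref{sparse}), it is at least $\frac12\delta_j^k\int|\psi|$ on $\Sigma_j$ if $L$ is large.

Let $s_j(x)$ be the sign of $\nabla_jG(x)$, taken positive at zeros. We have
\[
|\nabla_j(G_z-G)|\le Cz\delta_j^{k-1},\qquad |\nabla_jG_z|\le C\delta_j^Nz^{k-N}.
\]
Use the first bound for $\delta_j\ge z$ and the second for $\delta_j<z$. Then (\ref{loops}) gives
\[
\int_0^1G_z(B)\,dA=\sum_{j:\,\delta_j\ge z}w_j\int|\nabla_jG|\,d\mu_j+O(1)\asymp\log(1/z).\qedhere
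\]
\end{proof}

\subsection{The examples}

\begin{thm}\label{thm.opt}
Let $p,q\ge1$ and let $\gamma,\beta$ satisfy (\ref{adm}). Take $\cW=\R^2$ and $y_0=v=0$. There are a finite-dimensional $(p,q)$-rough path and coefficients $\sigma\in\Lip^\gamma(\R\times\R^2)$ and $b\in\Lip^\beta(\R\times\R^2)$ with the following property. Equation (\ref{rde}) has a unique solution, and for every polynomial $\Pi$ its value at time $1$ satisfies
\[
\limsup_{\ve\searrow0}\frac{|Y_1^{(\ve)}-\Pi(\ve)|}{\ve^\kappa\ell(\ve)}>0 .
\]
\end{thm}

\begin{proof}
Choose $i$ with $\kappa_i=\kappa$ and $\ell_i=\ell$. Put $\bar p=p_i$ and $a=a_i$, so that $\gamma_i=a+k$. Take $(A,B)$ from Lemma \ref{lem.path}. If $i=1$, let $X=A$ and $\Lm=B$. If $i=2$, let $X=0$ and $\Lm=(A,B)$. For $f\in\Lip^{\gamma_i}(\R^2)$, the system
\[
dy=dB,\qquad du=\ve^{\kappa-a}f(\ve,y)\,dA
\]
has the form (\ref{rde}). Its unique solution has $u_1=\ve^{\kappa-a}I(\ve)$, where $I(\ve)=\int_0^1f(\ve,B)\,dA$.

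We use a standard fact. If $|D^lf_j|\le C_l\delta_j^{\gamma_i-l}$ for all $l$, then $\sum_jf_j\in\Lip^{\gamma_i}$, provided that $\gamma_i\notin\N$ or that the $f_j$ have disjoint supports.

Suppose first that $\ell=1$. Take $\chi\in C_c^\infty((1/2,2))$ with $\chi(1)=1$, and put
\[
f(z,y)=\sum_{j\ge1}\delta_j^{\gamma_i}\chi(z/\delta_j)\cos(\pi y/\delta_j).
\]
The supports are disjoint. By Lemma \ref{lem.path}(1), $u_1\asymp\ve^\kappa$ for $\ve=\delta_j$, while $u_1=0$ for $\ve=2\delta_j$. A polynomial within $o(\ve^\kappa)$ of $u_1$ would be $o(\ve^\kappa)$ along the second sequence, and hence as $\ve\to0$. This contradicts the behaviour along the first sequence.

Now suppose that $\ell\ne1$, so that $a\in\N$ and $k>0$. It suffices to find $f$ with $I(\ve)\asymp\ve^a\log(1/\ve)$, since no polynomial is comparable to $\ve^\kappa\log(1/\ve)$.

If $k\notin\N$, then $\gamma_i\notin\N$. Take $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\chi=1$ on $[-1,1]$, and put
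\[
f(z,y)=z^a\sum_{j\ge1}\chi(z/\delta_j)\,\delta_j^k\cos(\pi y/\delta_j).
\]
Lemma \ref{lem.path}(1) gives $I(\ve)\asymp\ve^a\log(1/\ve)$.

If $k\in\N$, use Lemma \ref{lem.path}(2). Let $f(z,y)=z^aG_z(y)$, multiplied by a smooth cutoff that equals $1$ near $[0,1]\times B([0,1])$. The function $(z,y)\mapsto G_z(y)$ is locally in $\Lip^k$, and its derivatives of order $l>k$ are $O(|z|^{k-l})$. By the Leibniz rule, the derivatives of $f$ of order less than $a+k$ are continuous across $z=0$, and those of order $a+k$ are bounded. So $f\in\Lip^{\gamma_i}$, and again $I(\ve)\asymp\ve^a\log(1/\ve)$.
\end{proof}

\section{Applications}

\subsection{Endpoint regularity of rough flows}

The following corollary reaches the endpoint of the range of exponents in \cite{cl}, and it holds for every roughness. As in \cite{cl}, the last step is a converse of Taylor's theorem.

\begin{cor}
Let $\Lm$ be a geometric $q$-rough path, and let $b\in\Lip^\beta(\cW)$ with $\beta>q$. Let $Y(y)$ be the solution of $dY=b(Y)\,d\Lm$ with $Y_0=y$. Suppose that $\kappa=\beta+1-q$ is not an integer, and let $n$ be its integer part. Then $y\mapsto Y_t(y)$ is $n$ times Fr\'echet differentiable, and its $n$th derivative is $(\kappa-n)$-H\"older, uniformly in $t$.
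\end{cor}

\begin{proof}
Solutions exist by Lyons' theorem \cite{ly}. Apply Theorem \ref{thm.rem} with $p=q$, $\gamma=\beta$ and $\sigma=0$. By (\ref{terms}), $Y^k$ is a bounded homogeneous polynomial of degree $k$ in $v$. So for each $y$ there is a polynomial $\Pi_y$ of degree at most $n$, with bounded derivatives of orders $1,\dots,n$ at $y$, such that
\[
|Y_t(y')-\Pi_y(y')|\le C|y'-y|^\kappa\qquad(|y'-y|\le\delta_0).
\]
Let $|y'-y|\le\delta_0/2$. On the ball of radius $|y'-y|$ around $y'$ we have $|\Pi_y-\Pi_{y'}|\le C|y'-y|^\kappa$. Restricting to lines and polarizing gives
\[
|D^j(\Pi_y-\Pi_{y'})(y')|\le C|y'-y|^{\kappa-j}\qquad(j\le n).
\]
Thus $D^j\Pi_y(y)$ is the $j$th derivative of $Y_t$ at $y$, and the case $j=n$ is the H\"older bound.
\end{proof}

The exponent is optimal. To see this, regard $\ve$ as a state variable in the example of Theorem \ref{thm.opt} with $i=2$, viewed as a weakly geometric rough path.

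\subsection{Expansion around a Cameron--Martin path}

In the Laplace method one expands the solution of $dY=\sigma(Y)(\ve\,dX+d\Lm)$, where $X$ is a Gaussian rough path and $\Lm$ is a Cameron--Martin path; see \cite[Section 5]{ina}. Let $p\ge2$ and $1/p+1/q>1$. Let $\sigma\in\Lip^\gamma(\cW)$ with $\gamma>(p-1)\vee q$. Then (\ref{adm}) holds with $\beta=\gamma$, and $\kappa=\gamma+1-q$. For $0<\ve\le1$, Theorem \ref{thm.rem}(2) gives the pathwise bound
\[
\|Q^{(\ve)}\|_{p\text{-var}}\le C\ve^\kappa\ell(\ve)(1+\xi)^{\kappa\vee p}.
\]
If $\xi$ has moments of all orders, the remainder of any measurable solution is therefore $O(\ve^\kappa\ell(\ve))$ in every $L^m$ with $m<\infty$.

For the Brownian rough path one can take $q=1$, and the order is exactly $\gamma$, as for an ordinary differential equation. For example, $C_b^3$ coefficients already give
\[
Y^{(\ve)}=Y^0+\ve Y^1+\ve^2Y^2+O\bigl(\ve^3(1+\xi)^3\bigr)
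\]
in $p$-variation for $2<p<3$. The differentiability results quoted in Section 1 need more than four derivatives for this estimate.

\end{document}
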